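\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\ISA}{ISA}
\DeclareMathOperator{\LCE}{LCE}
\DeclareMathOperator{\lcp}{lcp}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\id}[1]{\langle #1\rangle}

\title{Tight Bounds for Quantum Lempel--Ziv Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum computer can find the LZ77 factorization of a string $T[1..n]$ with $z$ factors in $\Ot(\sqrt{zn})$ time, which is optimal up to polylogarithmic factors. This work removes those factors. We show that, for all $4\le z\le n$, the quantum query complexity of the problem is
\[
\Theta\left(\min\left\{n,\ \sqrt{\frac{zn\log n}{\log\left(2+\frac{n}{z\log n}\right)}}\right\}\right).
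\]
This is $\Theta(\sqrt{zn})$ for $z\le n^{1-\varepsilon}$, but it is asymptotically larger than $\sqrt{zn}$ when $z=n^{1-o(1)}$ and $z=o(n)$.

Our algorithm achieves this bound with $z$ replaced by the substring complexity $\delta\le z$. It needs no QRAM, and its running time in word operations meets the same bound whenever $\delta\le n/\mathrm{polylog}\,n$. In particular, for $\delta\le n^{1-\varepsilon}$ we obtain the LZ77 factorization, the run-length encoded Burrows--Wheeler Transform, and a compressed suffix array in $O(\sqrt{\delta n})$ time.

The matching lower bound holds for binary strings, even if only the value $z$ is required. This answers a question of Gibney and Thankachan.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A classical algorithm has to read a string before it can compress it. A quantum algorithm does not, provided that the string is repetitive. Gibney and Thankachan~\cite{GT} showed that the LZ77 factorization of $T[1..n]$ can be found in $\Ot(\sqrt{zn})$ quantum time, where $z$ is the number of factors. Once the factorization is known, many string problems can be solved without touching the input again, so the cost of this first step governs all of them.

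That cost has so far been known only up to polylogarithmic factors. We determine it in terms of the function
\[
\Phi(n,d)=\min\left\{n,\ \sqrt{\frac{dn\log n}{\log\left(2+\frac{n}{d\log n}\right)}}\right\}.
\]
Here and below, $\varepsilon>0$ is any constant. For $d\le n^{1-\varepsilon}$ we have $\Phi(n,d)=\Theta(\sqrt{dn})$, and for $d\ge n/\log n$ we have $\Phi(n,d)=\Theta(n)$. Our upper bounds use the substring complexity $\delta$ of $T$. It satisfies $\delta\le z$ and $\delta=O(r)$, where $r$ is the number of runs in the Burrows--Wheeler Transform (BWT). We prove the following.

\begin{itemize}
\item The LZ77 factorization can be found with $O(\Phi(n,\delta))$ queries and in $O(\Phi(n,\delta))+\Ot(\delta)$ time (Theorem~\ref{thm:lz}). The algorithm works over polynomially-sized integer alphabets and is not told $\delta$. For $\delta\le n^{1-\varepsilon}$ its time is $O(\sqrt{\delta n})$. On strings with $z=\Theta(\delta\log n)$, such as Fibonacci strings, this is below even $\sqrt{zn}$.

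\item For every $4\le z\le n$, counting the LZ77 factors of a binary string that has at most $z$ of them requires $\Omega(\Phi(n,z))$ queries (Theorem~\ref{thm:lb}). Hence $\Theta(\Phi(n,z))$ is the query complexity of both the factorization and its size, for all $z$ and all alphabets from binary to polynomial. The lower bound for the size in~\cite{GT} needs a large alphabet, and the binary case was posed there as an open problem.

\item The run-length encoded BWT (RL-BWT) and a compressed suffix array can be built within the same bounds (Theorem~\ref{thm:index}). For example, the longest common substring of two strings takes $O(\sqrt{\delta n})$ time when their concatenation has $\delta\le n^{1-\varepsilon}$.
\end{itemize}

The query bound is optimal throughout. The running time, counted in word operations, is optimal for $\delta\le n/\log^{C}n$, where $C$ is an absolute constant, and reading the whole string is optimal for $\delta\ge n/\log n$. In the narrow range in between, our running time is optimal only up to a polylogarithmic factor.

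\subsection{Related Work}

The algorithm of~\cite{GT} was published, together with an application to bounded edit distance, by Gibney, Jin, Kociumaka, and Thankachan~\cite{GJKT}. It has since been used for approximate pattern matching~\cite{KNW}. To our knowledge, $\Ot(\sqrt{zn})$ is the best previous time bound.

Kothari~\cite{Kothari} showed that an $n$-bit string from a known set of size $M$, with $n<M\le 2^n$, can be identified with $O\big(\sqrt{n\log M/(1+\log(n/\log M))}\big)$ queries. As observed in~\cite{GT}, this applies to compressible strings with $\log M=O(z\log n)$. For binary strings it gives $O(\Phi(n,z))$ queries, but in exponential time and with $z$ in place of $\delta$. The resulting bound is stated as $O(\sqrt{zn})$ in \cite[Section~3.1.1]{GT} and \cite[Section~5.1.1]{GJKT}. That simplification is valid for $z\le n^{1-\varepsilon}$, and Theorem~\ref{thm:lb} shows that it is false in general. The $\Ot(\sqrt{zn})$ theorems of those papers are unaffected.

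Our algorithm borrows several ideas. From~\cite{GT} we take the plan of finding some small factorization with Grover's search and converting it to LZ77 classically. From~\cite{Kothari}, where it is credited to Heged\H{u}s, we take the principle that a mismatch should discard far more than half of the candidates. We realize it with the blind search of Ferragina and Grossi's String B-tree~\cite{FG}. Counting factors one length scale at a time goes back to Raskhodnikova et al.~\cite{RRRS} (see also~\cite{KNP}), and our random ranks are those of a skip list~\cite{Pugh}.

Composing bounded-error subroutines without a logarithmic loss in queries is possible by the adversary method~\cite{Kothari}; see~\cite{BTT,BJY} for time-efficient versions. Because we want the data structures to stay classical, we use a direct check-and-rewind argument instead, in the spirit of Feige et al.~\cite{FRPU} and H{\o}yer, Mosca, and de Wolf~\cite{HMW}.

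\subsection{Roadmap}

Section~\ref{sec:prelim} fixes the model and collects the known results that we use. Section~\ref{sec:alg} presents the LZ77 algorithm. Section~\ref{sec:apps} derives the RL-BWT, the index, and some applications. Section~\ref{sec:lb} proves the lower bound, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are base $2$, $\Ot$ hides factors polylogarithmic in $n$, and $n$ is larger than a suitable constant. Symbols are integers bounded by $n^{O(1)}$. A \emph{fragment} $T[i..j]$, or $T[i..j)=T[i..j-1]$, is a substring together with its position. We write $\lcp(X,Y)$ for the length of the longest common prefix of $X$ and $Y$.

\subsection{LZ77 Compression and Substring Complexity}

A factorization of a string is \emph{LZ77-like} if each factor is a single symbol or has an occurrence that starts further left, called its \emph{source}. The LZ77 factorization~\cite{ZL} is obtained from left to right by always taking the longest such factor. It has the fewest factors among all LZ77-like factorizations~\cite{SS}. We denote their number by $z(T)$, or simply $z$. With the string in memory, it can be computed in $O(n)$ time~\cite{RPE,Farach}.

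Let $d_k$ be the number of distinct length-$k$ substrings of $T$. The substring complexity is $\delta=\max_k d_k/k$. It is known that $\delta\le z=O(\delta\log n)$, that $\delta=O(r)$, and that $r=O(\delta\log^2n)$~\cite{RRRS,KNP,KK22}.

\subsection{Compressed Suffix Arrays}

The suffix array $\SA$ of a string lists the starting positions of its suffixes in lexicographic order, and $\ISA$ is the inverse permutation. The query $\LCE(i,j)$ returns the $\lcp$ of the suffixes starting at $i$ and $j$.

\begin{lemma}[\cite{Rytter,KK22,KK23}]
\label{lem:tools}
Let a string $U$ of length $n^{O(1)}$ be given by an LZ77-like factorization with $f$ factors, in which every source ends before its factor begins. In $\Ot(f)$ deterministic time we can
\begin{enumerate}
\item[(a)] compute the LZ77 factorization of any given fragment of $U$;
\item[(b)] build an index that returns $U[i]$, $\SA[i]$, $\ISA[i]$, and $\LCE(i,j)$ in $\Ot(1)$ time.
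\end{enumerate}
\end{lemma}

\begin{proof}
Rytter's algorithm~\cite{Rytter} gives a balanced grammar for $U$ with $\Ot(f)$ rules, and any fragment is a concatenation of $O(\log n)$ of its nonterminals. Pruning their parse trees at repeated nonterminals gives an LZ77-like factorization of the fragment with $\Ot(f)$ factors. An LZ77-like factorization with $f'$ factors can be turned into the LZ77 factorization in $\Ot(f')$ time; see \cite[Theorem~6.11]{KK22} and \cite[Section~3.3]{GT}. This proves (a). Kempa and Kociumaka~\cite{KK23} build structures for all four queries deterministically from the LZ77 factorization of $U$, in $\Ot(\delta(U))$ time. Since $\delta(U)\le f$, this proves (b).
\end{proof}

\subsection{Quantum Computing}

The input is accessed through the oracle $|i,b\rangle\mapsto|i,b\oplus T[i]\rangle$. Our machine is a classical word RAM with $\Theta(\log n)$-bit words and random bits, which controls $O(1)$ quantum registers of one word each. One time unit pays for a query, a RAM instruction, or a word operation on the registers. The word operations are (controlled) reversible addition, comparison, and XOR, a phase flip, Hadamard gates on the low-order qubits of a register, and measurement. Each takes $O(\log n)$ elementary gates, so a reader who counts gates should multiply our times, but not our query counts, by $O(\log n)$. Memory is never addressed in superposition, so no QRAM is needed.

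We use amplitude amplification in the following standard form, in which the number of iterations is chosen at random, in superposition.

\begin{lemma}[\cite{BBHT,BHMT}]
\label{lem:aa}
Let $\mathcal M$ be a measurement-free procedure with a flag qubit, and let $p\in(0,1]$. There is a measurement-free procedure, using $O(1/\sqrt p)$ calls to $\mathcal M$ and $\mathcal M^{-1}$ and as many other operations, with two properties. It never raises its flag if $\mathcal M$ never does. It raises its flag with probability at least $\frac14$ if $\mathcal M$ does so with probability at least $p$.
\end{lemma}

\section{Quantum Algorithms for Compression}
\label{sec:alg}

We begin with the only quantum subroutine that we need.

\paragraph{Equality Tests.} A \emph{test} of length $s\ge1$ is a triple $(i,j,s)$. It is \emph{true} if $T[i..i+s)=T[j..j+s)$.

\begin{lemma}
\label{lem:group}
Given $g$ tests of length at most $s$, there is a procedure that always accepts if all are true, and otherwise rejects with probability at least $\frac12$. It uses $O(\sqrt{gs})$ queries and $O(\sqrt{gs}+g^{3/2})$ time.
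\end{lemma}

\begin{proof}
Suppose that a test $(i,j,s')$ is held in quantum registers. Choose a uniform offset $0\le x<2^{\lceil\log s\rceil}$, and raise a flag if $x<s'$ and $T[i+x]\ne T[j+x]$. Lemma~\ref{lem:aa} with $p=1/(2s)$ gives an inner procedure of cost $O(\sqrt s)$ that flags a false test with probability at least $\frac14$.

The outer procedure prepares a uniform superposition of $2^{\lceil\log g\rceil}$ indices, loads the corresponding test (if any) by $O(g)$ controlled XORs of classical constants, and runs the inner procedure. It uses $O(\sqrt s)$ queries and $O(\sqrt s+g)$ time. If some test is false, it raises the flag with probability at least $1/(8g)$. We apply Lemma~\ref{lem:aa} again and repeat the result three times.
\end{proof}

\subsection{High-Level Overview}

We first design a classical \emph{test algorithm}. It accesses $T$ by \emph{probes}, which read one symbol, and by tests, which are answered exactly. We then simulate it with Lemma~\ref{lem:group}. Three things have to be done without a logarithmic loss.

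First, we must find the longest match of a fragment in the text learned so far. A binary search would run Grover's search $\log n$ times. We use cheap probes to choose each search so that it reduces the set of candidates by a large factor $B$ (Section~\ref{sec:match}).

Second, the text learned so far must be indexed, and we can afford to rebuild the static index of Lemma~\ref{lem:tools} only a few times. We therefore learn many parts of $T$ at once, in a random order, so that an outdated index costs only a constant factor (Section~\ref{sec:schedule}).

Third, we cannot repeat every test $\log n$ times. We allow mistakes, look for them in larger and larger groups of tests, and rewind when one is found (Section~\ref{sec:errors}).

\paragraph{Parameters.} Let $\Delta$ be a guess for $\delta$, and put
\[
L=\lceil n/\Delta\rceil,\qquad \lambda=\frac{L}{\log n},\qquad B=\lceil\lambda^{1/4}\rceil,\qquad \rho=\left\lceil\frac{4\log n}{\log B}\right\rceil .
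\]
We assume $\lambda\ge16$ until Section~\ref{sec:total}. Then $B\ge2$, $\rho\le L$, and $\rho=\Theta(\log n/\log\lambda)$. Let $S$ be the largest power of two that is at most $L/\rho$. We have
\begin{equation}
\label{eq:budget}
\Delta\rho\sqrt S=\Theta\big(\Delta\sqrt{\rho L}\big)=\Theta\big(\Delta\log n\sqrt{\lambda/\log\lambda}\big)=\Theta(\Phi(n,\Delta)).
\end{equation}

All our tests have length at most $S$. A test of length $s$ has \emph{class} $a=\lfloor\log_{16}(S/s)\rfloor$ and \emph{weight} $2^{-a}$. Thus $s\le 16^{-a}S$, and the weight is less than $2(s/S)^{1/4}$. The simulation will spend $O(\sqrt S)$ queries per unit of weight, so our target is total weight $O(\Delta\rho)$.

\subsection{Finding the Next Factor}
\label{sec:match}

The text learned so far is kept in a \emph{dictionary} $U$, initially $\$$, where $\$$ is a new symbol. The dictionary grows by appending \emph{records}. A record is a copy of a fragment of $T$ followed by $\$$, and we store the positions of every record in both $U$ and $T$. We will have $|U|\le n^3$ at all times.

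\begin{lemma}
\label{lem:match}
Given the index of Lemma~\ref{lem:tools} for $U$ and a non-empty fragment $X$ of $T$ with $|X|\le L$, a test algorithm can find the length $m$ of the longest prefix of $X$ that occurs in $U$, together with an occurrence. It uses $O(B\log n)$ probes, $\Ot(B)$ time, and tests of total weight $O\big(\rho\,((m+1)/L)^{1/4}\big)$.
\end{lemma}

\begin{proof}
We maintain a prefix $P$ of $X$, initially empty, and the non-empty range of $\SA$ that holds the suffixes of $U$ beginning with $P$. Let $M$ be the size of the range. One iteration works as follows.

\emph{Choosing a candidate.} Sample every $\lceil M/B\rceil$-th suffix of the range, starting with the first. There are at most $B$ samples, and any subrange without a sample has size less than $M/B$. We find a sample $Y$ that maximizes $\lcp(X,Y)$ by a sequence of duels. In a duel between samples $Y$ and $Y'$, we compute $e=\lcp(Y,Y')$ from the index and probe $X[e+1]$. We keep $Y'$ if $X[e+1]$ and $Y'[e+1]$ exist and are equal, and otherwise we keep $Y$. If $\lcp(X,Y)<e$, the two samples match $X$ equally far. If not, both match at least $e$ symbols and the loser matches exactly $e$. So the winner is always at least as good as the loser.

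\emph{Verifying it.} Next we compute $m'=\lcp(X,Y)\ge|P|$. Up to its first $\$$, the suffix $Y$ is a copy of a known fragment of $T$, so tests can compare it with $X$. Starting after $P$, we test consecutive chunks of lengths $1,2,4,\dots,S,S,S,\dots$, truncated at the end of $X$ or of the record. In the first false chunk, we locate the first mismatch by repeated halving. Put $x=m'-|P|$. The lengths grow geometrically, stay at $S$ for at most $x/S+1$ tests, and then shrink geometrically. None exceeds $x+1$. The total weight is therefore $O\big(((x+1)/S)^{1/4}+x/S\big)$.

\emph{Narrowing the range.} If $m'=|X|$ we stop. Otherwise we probe $X[m'+1]$ and set $P$ to $X[1..m'+1]=Y[1..m']\,X[m'+1]$. We find the range of $P$ by binary search on $\SA$, using only $\LCE$ queries against $Y$ and access to $U$. If the range is empty, we stop. In both stopping cases $m=m'$, and $Y$ gives the occurrence.

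By the choice of $Y$, the new range contains no sample, so it has size less than $M/B$. Hence there are at most $1+3\log n/\log B\le\rho$ iterations. Each uses $O(B)$ probes and $\Ot(B)$ time, apart from the $O(\rho)$ tests of length $S$ made overall. The values $x+1$ sum to at most $m+1$. By concavity and $S=\Theta(L/\rho)$, the total weight is
\[
O\left(\rho^{3/4}\Big(\frac{m+1}{S}\Big)^{1/4}+\frac mS\right)=O\left(\rho\Big(\frac{m+1}{L}\Big)^{1/4}\right).\qedhere
\]
\end{proof}

\subsection{Maintaining the Dictionary}
\label{sec:schedule}

Let $c$ be a large constant, fixed in the proof of Lemma~\ref{lem:resources}. Put $K=L$ if $L<\log^cn$, and $K=\lceil L^{1/3}\rceil$ otherwise.

We work on disjoint fragments of $T$ called \emph{pieces}. Each piece has a known prefix, initially empty, and it is \emph{finished} once this prefix is the whole piece. To \emph{advance} an unfinished piece, we apply Lemma~\ref{lem:match} to its unknown remainder. We then probe the $\lceil\log n\rceil$ symbols after the match, or all remaining symbols of the piece if there are fewer. The match and these symbols form a non-empty fragment, which we call a \emph{step}, and the step is added to the known prefix. Finally, we append the entire known prefix of the piece to $U$ as a new record.

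The procedure $\textsc{Learn}$ receives a family of pieces and does the following.

\begin{enumerate}
\item Give each piece an independent random \emph{rank}: the number of heads before the first tail in fair coin tosses, capped at $R=\lceil\log n\rceil$.
\item For $i=R,R-1,\dots,0$:
\begin{enumerate}
\item Repeat $K$ times: rebuild the index of $U$, and then use it to advance every unfinished piece of rank $i$ once.
\item If some pieces of rank $i$ are still unfinished, cut the remainder of each into at most $K$ pieces of nearly equal length. Call $\textsc{Learn}$ once on all these new pieces. Then append each of the cut pieces to $U$ in full, as one record.
\end{enumerate}
\end{enumerate}

The test algorithm cuts $T$ into at most $\Delta$ pieces of length at most $L$ and calls $\textsc{Learn}$ on them. It then appends $T$ to $U$, as the concatenation of these pieces, and outputs the LZ77 factorization of this record by Lemma~\ref{lem:tools}(a). The output is correct for every $\Delta$ and all ranks.

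A piece of length at most $K$ is finished in 2(a). So there is no recursion if $K=L$. Otherwise, pieces at recursion depth $j$ have length at most $K^{3-j}$, and the depth is at most $2$.

We store $U$ as an LZ77-like factorization. The record made by a step takes one factor for the previous record of its piece, one for the match, and $O(\log n)$ single symbols. A record made in 2(b) takes $O(K)$ factors, which we charge to the $K$ steps of its piece. The final record takes $O(\Delta)$ factors. All sources lie in earlier records, as Lemma~\ref{lem:tools} requires. The steps partition $T$, so there are at most $2n+1$ records, and $|U|\le n^3$.

Pieces of equal rank may each pay for the same new material. The next lemma shows that this costs only a constant factor.

\begin{lemma}
\label{lem:steps}
Consider a call of $\textsc{Learn}$ on $N$ pieces and an integer $\ell\ge1$. The expected number of steps with length in $[\ell,2\ell)$ made by this call, not counting its recursive calls, is $O(\delta+N)$.
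\end{lemma}

\begin{proof}
A \emph{window} is a fragment of length $4\ell$ inside a piece of this call. It is \emph{fresh} if its content occurs neither further left in the same piece nor in a piece of higher rank.

Fix a string of length $4\ell$ that occurs in $k$ pieces. The number of fresh windows that spell it is the number of these pieces that attain the highest rank among them. For $i<R$, a piece has rank exactly $i$ with probability $p_i=2^{-i-1}$, and it has a higher rank with the same probability. So the expectation of this number is
\[
k2^{-R}+\sum_{i<R}kp_i(1-p_i)^{k-1}\le1+2\sum_{i<R}kp_ie^{-kp_i}=O(1),
\]
because the values $kp_i$ form a geometric sequence. Since $d_{4\ell}\le4\ell\delta$, the expected number of fresh windows is $O(\ell\delta)$.

The steps that we are counting start at least $\ell$ positions apart. So at most $8$ of them per piece start among its first $4\ell$ or last $4\ell$ positions. Let $F$ be any other such step, starting at position $p$. It is not the last step of its piece, so it extends a longest match by at least one symbol. Hence $F$ does not occur in the dictionary as indexed at that moment. That dictionary contains every piece of higher rank in full, as well as the part of $F$'s own piece before $p$.

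It follows that $F$ occurs in no piece of higher rank, and that its leftmost occurrence in its own piece starts at some $q$ with $p-2\ell<q\le p$. Each of the $2\ell+1$ windows starting in $[q-2\ell,q]$ lies inside the piece and contains this occurrence, so each is fresh. We charge these windows to $F$. They start in $(p-4\ell,p]$, so a window is charged at most $4$ times. The number of steps is therefore at most $8N$ plus $2/\ell$ times the number of fresh windows.
\end{proof}

\begin{lemma}
\label{lem:resources}
If $\delta\le\Delta$, then in expectation the test algorithm uses tests of total weight $O(\Delta\rho)$, makes $O(\Delta\rho\sqrt S)$ probes, and runs in $O(\sqrt{\Delta n})+\Ot(\Delta)$ time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:match}, a step of length $\ell$ costs weight $O(\rho(\ell/L)^{1/4})$ and $O(B\log n)$ probes.

\emph{The top call.} We apply Lemma~\ref{lem:steps} to every power of two $\ell\le L$. The expected weight is $O(\Delta\rho)\sum_\ell(\ell/L)^{1/4}=O(\Delta\rho)$. Every step that does not finish its piece has length between $\log n$ and $L=\lambda\log n$, so there are $O(\Delta\log\lambda)$ steps in expectation. They make $O(\Delta B\log n\log\lambda)$ probes. This is $O(\Delta\rho\sqrt S)$ by~\eqref{eq:budget}, since $B=O(\lambda^{1/4})$.

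\emph{The recursive calls.} These occur only if $L\ge\log^cn$. There are $O(\log^jn)$ calls at depth $j$, and a call on $N$ pieces makes $O((\Delta+N)\log n)$ steps in expectation. A piece that is cut has made $K$ steps and yields at most $K$ pieces. So the number of pieces at depth $j+1$ is at most the number of steps at depth $j$. By induction, depth $j\le2$ has $O(\Delta\log^{j+1}n)$ steps in expectation.

Steps at positive depth have length at most $K^2=O(L^{2/3})$. Together they cost expected weight $O(\Delta\rho L^{-1/12}\log^3n)$ and $O(\Delta L^{1/4}\log^4n)$ probes. For $c\ge36$, these are $O(\Delta\rho)$ and $O(\Delta\sqrt L)$, both within the claimed bounds.

\emph{Time.} The index is rebuilt $O(K\log^3n)$ times, and the final factorization of $U$ has expected size $O(\Delta\log^4n)$. By Lemmas~\ref{lem:tools} and~\ref{lem:match}, the expected time is $O(\Delta(K+B)\log^{c_0}n)$ for a constant $c_0$ that does not depend on $c$. Take $c=\max\{36,6c_0\}$. If $L\ge\log^cn$, the time is $O(\Delta L^{1/3}L^{1/6})=O(\sqrt{\Delta n})$. Otherwise $K$ and $B$ are polylogarithmic, and the time is $\Ot(\Delta)$.
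\end{proof}

\subsection{Controlling the Errors}
\label{sec:errors}

Let $W,t\le n^{O(1)}$ be positive integers. A deterministic test algorithm is \emph{within budget} if, on input $T$, it halts after tests of total weight at most $W$, at most $W\sqrt S$ probes, and at most $t$ instructions.

\begin{lemma}
\label{lem:sim}
Given a deterministic test algorithm $\mathcal A$ and the numbers $W$ and $t$, there is a quantum algorithm with $O(W\sqrt S)$ queries and $O(W\sqrt S+t)+\Ot(W)$ time that either aborts or returns an output. It returns something other than the output of $\mathcal A$ with probability at most $\frac1{100W}$. If $\mathcal A$ is within budget, it aborts with probability at most $\frac1{50}$.
\end{lemma}

\begin{proof}
We run $\mathcal A$ classically and answer its tests with Lemma~\ref{lem:group}. The only possible \emph{mistake} is to accept a false test. We log all changes to memory, so that any computation can be undone in time proportional to its length.

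\emph{Stages.} A \emph{stage} runs $\mathcal A$ from its current configuration until the stage has accumulated weight at least $1$, at least $\sqrt S$ probes, or at least $t/W$ instructions. A stage also ends if $\mathcal A$ halts or attempts an illegal instruction, and later stages are then empty. If $\mathcal A$ is within budget and no mistake is made, it halts within $3W+1$ stages. The total weight in a stage is less than $2$.

A test of class $a$ is \emph{light} if $2^a>\log n$, and \emph{heavy} otherwise. We repeat a light test $O(\log n)$ times and a heavy test $a+7$ times. One repetition costs $O(4^{-a}\sqrt S)$, so in both cases the test costs $O(2^{-a}\sqrt S)$. From any configuration, even one reached through mistakes, a stage therefore takes $O(\sqrt S)$ queries and $O(\sqrt S+t/W)$ time.

For now, pretend that light tests never err. A heavy test errs with probability at most $2^{-7}$ times its weight, so a stage contains a mistake with probability at most $2^{-6}$.

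\emph{Audits.} An \emph{audit} of $g$ stages applies Lemma~\ref{lem:group}, one class at a time, to the heavy tests accepted in those stages. Class $a$ has at most $2^{a+1}g$ such tests, each of length at most $16^{-a}S$. Summing over $a\le\log\log n$, an audit takes $O(\sqrt{gS})$ queries and $O(\sqrt{gS}+(g\log n)^{3/2})$ time. It passes if there is no mistake, and otherwise fails with probability at least $\frac12$.

\emph{Rewinding.} The procedure $\textsc{Run}_h$ moves $\mathcal A$ forward by $16^h$ stages. $\textsc{Run}_0$ is a single stage. For $h\ge1$, an \emph{attempt} makes $16$ consecutive calls to $\textsc{Run}_{h-1}$ and then audits the resulting $16^h$ stages $6\cdot2^h$ times. If some audit fails, $\textsc{Run}_h$ undoes the attempt and makes another. Otherwise it returns.

Put $\eta_h=2^{-6\cdot2^h}$. We claim that the stages kept by $\textsc{Run}_h$ contain a mistake with probability at most $\eta_h$. This holds for $h=0$. By induction, an attempt contains a mistake with probability $p\le16\eta_{h-1}\le\frac14$. Such an attempt is kept with probability at most $\eta_h$, while an attempt without mistakes is always kept. So the kept attempt contains a mistake with probability at most $p\eta_h/(1-p)\le\eta_h$.

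Let $E_h$ be the largest expected number of queries of $\textsc{Run}_h$ over all starting configurations. Attempts are independent, and the expected number of them is at most $1/(1-16\eta_{h-1})$. Hence
\[
E_h\le\frac{16E_{h-1}+O(8^h\sqrt S)}{1-16\eta_{h-1}}.
\]
The product $\prod_h(1-16\eta_h)^{-1}$ and the sum $\sum_h(8/16)^h$ both converge, so $E_h=O(16^h\sqrt S)$.

Let $H\ge0$ be the least integer with $\eta_H\le1/(1000W^2)$. Then $2^H=O(\log(2W))$, so $16^H$ is both $O(W)$ and $\Ot(1)$. For $h\le H$, the audits of an attempt take $O(8^h\sqrt S)+\Ot(1)$ time. The same recurrence then bounds the expected time of $\textsc{Run}_H$ by $16^H\big(O(\sqrt S+t/W)+\Ot(1)\big)$.

\emph{The simulation.} We call $\textsc{Run}_H$ a total of $\lceil(3W+1)/16^H\rceil\le4W$ times. We return the output of $\mathcal A$ if it has halted, and abort otherwise. The expected queries and time are within the claimed bounds, and we also abort as soon as either exceeds $200$ times its bound. This cutoff is reached with probability at most $\frac1{100}$. A mistake is kept with probability at most $4W\eta_H\le\frac1{250W}$.

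Finally, because of the cutoff, only $n^{O(1)}$ tests are ever run. With $O(\log n)$ repetitions each, the probability that any light test errs can be made at most $\frac1{250W}$. Adding up these probabilities proves the lemma.
\end{proof}

\subsection{Time and Query Complexity}
\label{sec:total}

We try the guesses $\Delta=1,2,4,\dots$ for as long as $\lambda\ge16$. For each guess, we set
\[
W=C'\Delta\rho,\qquad t=C'\big(\lceil\sqrt{\Delta n}\rceil+\Delta\lceil\log n\rceil^{C'}\big)
\]
for a large integer constant $C'$. We draw $t$ random bits in advance, which makes the test algorithm deterministic, and we apply Lemma~\ref{lem:sim} to it. We stop at the first output. If every guess aborts, we read all of $T$ and factorize it in $O(n)$ time.

The test algorithm is correct for every guess, so a wrong output has total probability at most $\sum_\Delta\frac1{100\Delta}\le\frac1{50}$. By~\eqref{eq:budget} and $\sqrt{\Delta n}=O(\Phi(n,\Delta))$, a guess costs $O(\Phi(n,\Delta))$ queries and $O(\Phi(n,\Delta))+\Ot(\Delta)$ time. The function $\Phi(n,\cdot)$ is non-decreasing and at most doubles when its argument doubles. From one guess to the next it grows by a factor of at least $\sqrt2$, so the costs form a geometric series.

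Let $\Delta^*$ be the first power of two that is at least $\delta$. Suppose that $\Delta^*$ is among our guesses. By Lemma~\ref{lem:resources} and Markov's inequality, the test algorithm is within budget for $\Delta^*$ with probability at least $\frac9{10}$. So with probability at least $\frac9{10}-\frac1{50}-\frac1{50}>\frac45$, we stop with the correct output no later than $\Delta^*$. If $\Delta^*$ is not among our guesses, then $\delta>n/(32\log n)$. In that case $\Phi(n,\delta)=\Omega(n)$, and we can afford to read $T$. We have proved our main result.

\begin{theorem}
\label{thm:lz}
There is a quantum algorithm that, given a text $T[1..n]$ of unknown substring complexity $\delta$, with probability at least $\frac45$ outputs the LZ77 factorization of $T$ using $O(\Phi(n,\delta))$ queries and $O(\Phi(n,\delta))+\Ot(\delta)$ time. For some absolute constant $C$, the time is $O(\Phi(n,\delta))$ whenever $\delta\le n/\log^Cn$. For $\delta\le n^{1-\varepsilon}$, the time is $O(\sqrt{\delta n})$, and hence $O(\sqrt{zn})$.
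\end{theorem}

\section{Obtaining the RL-BWT, the Index, and Applications}
\label{sec:apps}

Since $z=\Ot(\delta)$, any classical post-processing that takes $\Ot(z)$ time is absorbed by the bound of Theorem~\ref{thm:lz}. The LZ77 factorization can be converted into the RL-BWT by a Las Vegas algorithm in $O(z\log^8n)$ time~\cite{KK22}. It can be converted into an $\Ot(\delta)$-space index for $\SA$, $\ISA$, and $\LCE$ queries in $\Ot(\delta)$ time~\cite{KK23}. This gives the following.

\begin{theorem}
\label{thm:index}
With probability at least $\frac23$, and using $O(\Phi(n,\delta))$ queries and $O(\Phi(n,\delta))+\Ot(\delta)$ time, a quantum algorithm can construct the RL-BWT of $T[1..n]$ and an $\Ot(\delta)$-space index that answers $\SA$, $\ISA$, and $\LCE$ queries in $\Ot(1)$ time. For $r\le n^{1-\varepsilon}$, the time is $O(\sqrt{rn})$.
\end{theorem}

\paragraph{Longest Common Substring and Maximal Unique Matches:} Both are found in \cite[Section~5]{GT} by $O(r)$ index queries at the run boundaries of the BWT of the two strings joined by a separator. So both take $O(\sqrt{\delta n})$ time when this concatenation has length $n$ and substring complexity $\delta\le n^{1-\varepsilon}$.

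\section{Lower Bounds}
\label{sec:lb}

In this section all strings are binary, and $Z$ denotes the promised upper bound on $z(T)$. We use the spectral form of the adversary method. For a graph $G$, let $\|G\|$ be the largest eigenvalue of its adjacency matrix. It is at least the average degree of $G$.

\begin{lemma}[\cite{BSS}; see also~\cite{HS}]
\label{lem:adv}
Let $G$ be a graph with at least one edge on a set of $n$-bit strings, such that a function $F$ takes different values on adjacent strings. Let $G_p$ consist of the edges whose endpoints differ at position $p$. Then computing $F$ on this set with probability at least $\frac23$ requires $\Omega(\|G\|/\max_p\|G_p\|)$ quantum queries.
\end{lemma}

To apply it, we need to know $z(T)$ exactly. Call a fragment \emph{novel} if it has length at least $2$ and is the leftmost occurrence of its content in $T$.

\begin{lemma}
\label{lem:count}
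Let $T=D\,0\,1^{20}\,Y$, where $Y$ begins with $0$ and neither $D$ nor $Y$ contains $1^7$. Suppose that $Y$ can be cut into $m$ non-empty parts, each of which has an earlier occurrence in $T$. Suppose also that $Y$ contains $m-1$ novel fragments, any two of which share at most one position. Then $z(T)=z(D\,0\,1^{20})+m$.
\end{lemma}

\begin{proof}
No factor contains a novel fragment. So the LZ77 factor containing the first symbol of $1^{20}$ covers at most six symbols of this run. The next factor covers the rest of the run by overlapping its source. It stops there, because $1^{14}0$ occurs only once. Thus exactly $z(D\,0\,1^{20})$ factors precede $Y$, and a factor starts at the first position of $Y$.

For each novel fragment $T[x..y]$, a further factor starts in $(x,y]$, and these intervals are disjoint. So $Y$ takes at least $m$ factors. The given parts and the minimality of LZ77 show that it takes at most $m$.
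\end{proof}

Both of our constructions use the \emph{markers} $\mathtt a=01^20$, $\mathtt b=01^30$, $\mathtt c=01^40$, and $\mathtt d=01^50$. Given $N$, let $w=\lceil\log N\rceil+2$. For $1\le i\le N$, let $\id i$ be the $w$-bit representation of $i$ with a $0$ inserted before each bit. Every building block below begins with $0$, and only markers contain $11$. So a marker occurs in $T$ only where we write it. We bring $T$ to length exactly $n$ by prepending zeros to $D$, which adds at most two factors and affects nothing else.

To bound $z(D)$, we use a simple observation. Suppose that a list of $O(N)$ words is spelled by paths from the root of a tree with $O(N)$ edges, and that each edge label consists of $O(1)$ runs of equal symbols. Then the concatenation of the words has $O(N)$ factors. Indeed, each word costs one factor for the part of its path used before, and $O(1)$ factors for each new edge. Repeating a word any number of times in a row costs one more factor. In particular, this applies to $\id1,\dots,\id N$.

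\subsection{Hardness for $Z\le n^{3/4}$}

Here $\Phi(n,Z)=\Theta(\sqrt{Zn})$. Let $u_i=0^{2w}\,\mathtt a\,\id i$, and let
\[
D=u_1^q\,u_2^q\cdots u_N^q\,0^{2w}.
\]
We call each displayed $0^{2w}$ a \emph{pad}, and we call $u_i^q$ \emph{block} $i$. In each block, the \emph{free} positions are the even positions of all its pads except the first. There are $s=(q-1)w$ of them. The string $Y$ is a copy of $D$ in which at most one free position per block is flipped to $1$. A flip never creates $11$.

\begin{lemma}
\label{lem:flips}
If $Y$ has $k$ flips, then $z(T)=z(D\,0\,1^{20})+2k+1$.
\end{lemma}

\begin{proof}
The flipped symbols and the stretches around them cut $Y$ into $2k+1$ parts that occur in $D$. Now consider a flip in block $i$. Every occurrence of $\mathtt a\id i$ in $T$ lies between two pads, and among all these pads only the flipped one contains a $1$. So the fragment $\mathtt a\id i\,0\cdots01$ that ends at the flip is novel, and so is the fragment $10\cdots0\,\mathtt a\id i$ that starts at it. Both lie in block $i$, and they share one position. Lemma~\ref{lem:count} applies.
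\end{proof}

We have $z(T)=O(N)$, so if $Z$ exceeds a suitable constant, we can choose $N=\Theta(Z)$ with $z(T)\le Z$. We take $q$ as large as the length $n$ permits, which gives $s=\Theta(n/N)$.

Join two inputs if one is obtained from the other by adding a flip. By Lemma~\ref{lem:flips}, adjacent inputs have different values of $z(T)$. This graph $G$ is the Cartesian product of $N$ stars with $s$ leaves each, so $\|G\|=N\sqrt s$. Each $G_p$ is a matching. Lemma~\ref{lem:adv} gives the bound $\Omega(N\sqrt s)=\Omega(\sqrt{Zn})$.

For constant $Z\ge4$, we use a single star. Its center is $0^n$, which has two factors. Its leaves have a single $1$ at a position beyond $n/2+1$, and they have three or four factors. This gives $\Omega(\sqrt n)$.

\subsection{Hardness for $Z>n^{3/4}$}

To go beyond $\sqrt{Zn}$, we hide the answers to many searches in one factor. We may assume that $Z\le n/\log n$, since $\Phi(n,Z)=\Theta(n)$ from that point on.

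Put $\mu=n/(Z\log n)\ge1$. Let $s\ge2$ be the least power of two that is at least $\mu\log(2+\mu)$, so that $s=O(n^{1/4})$. Let $N=\Theta(Z)$ be a power of two, and write $N=s_0s^k$ with $1\le s_0<s$. Then $k\ge2$ and
\[
k=\Theta\left(\frac{\log n}{\log(2+\mu)}\right),\qquad ks=\Theta(n/Z).
\]

A \emph{pattern} is a tuple $y=(y_0,\dots,y_k)\in[1..s_0]\times[1..s]^k$. There are $N$ patterns. A pattern is \emph{even} or \emph{odd} according to the sum of its entries, and it is written as
\[
\pi(y)=\prod_{j=0}^k0^{y_j}\,1\,0^{s-y_j}.
\]
An input is a sequence of patterns $y^1,\dots,y^{N/4}$. We set
\[
D=\prod_{i=1}^{N/4}\id i\id i\ \prod_{y\text{ even}}\mathtt{dbc}\,\pi(y)\,\mathtt{ad},
\qquad
Y=\prod_{i=1}^{N/4}\id i\id i\,\mathtt{bc}\,\pi(y^i)\,\mathtt a .
\]

\begin{lemma}
\label{lem:patterns}
If the input contains $\nu$ distinct odd patterns, then $z(T)=z(D\,0\,1^{20})+N/2+\nu$.
\end{lemma}

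\begin{proof}
Each $\id i\id i$ occurs in $D$. The string $\mathtt{bc}\,\pi(y^i)\,\mathtt a$ occurs earlier unless $y^i$ is an odd pattern used for the first time. In that case, we cut it just before the encoding of $y^i_k$. The first part occurs in $D$, because changing $y^i_k$ can make the pattern even. The second part also occurs in $D$, because changing $y^i_1$ can do the same. This gives $N/2+\nu$ parts.

In $D$, every $\mathtt b$ is preceded by $\mathtt d$ and every $\mathtt a$ is followed by $\mathtt d$. Hence the following fragments of $Y$ are novel: $\id i\mathtt b$ for every $i$; $\mathtt a\id i$ for every $i\ge2$; and $\mathtt c\,\pi(y^i)$ at the first use of each odd pattern. They are disjoint, and there are $N/2+\nu-1$ of them. Lemma~\ref{lem:count} applies.
\end{proof}

The tree of pattern prefixes has at most $2N$ edges, so $z(T)=O(N)$. Before zeros are prepended, the length of $T$ is $O(N(ks+\log N))=O(Nn/Z)$. If $N/Z$ is a small enough constant, then $z(T)\le Z$ and the length is at most $n$.

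Join two inputs if they differ in exactly one entry $y^i_j$, with $j\ge1$, and have different values of $\nu$. To bound the average degree, choose a uniformly random input, a random pair $(i,j)$ with $j\ge1$, and a random new value in $[1..s]$ for $y^i_j$. The parity of $y^i$ changes with probability $\frac12$, and then exactly one of its two versions is odd. The other $N/4-1$ patterns are uniform and independent of both versions. So the odd version differs from all of them with probability at least $\frac34$, in which case $\nu$ changes. Therefore
\[
\|G\|\ge\frac38\cdot\frac N4\cdot ks .
\]

A position $p$ that varies between adjacent inputs holds a $1$ exactly when one particular entry $y^i_j$ has one particular value. So $G_p$ is a disjoint union of stars with fewer than $s$ leaves, and $\|G_p\|\le\sqrt s$. Lemmas~\ref{lem:adv} and~\ref{lem:patterns} give the bound
\[
\Omega(Nk\sqrt s)=\Omega\left(Z\log n\sqrt{\frac{\mu}{\log(2+\mu)}}\right)=\Omega(\Phi(n,Z)).
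\]
The two constructions cover all values of $Z$. Combining them with Theorem~\ref{thm:lz} and $\delta\le z$, we obtain the following.

\begin{theorem}
\label{thm:lb}
Let $4\le Z\le n$. Any quantum algorithm that computes $z(T)$ with probability at least $\frac23$, for all binary strings $T[1..n]$ with $z(T)\le Z$, makes $\Omega(\Phi(n,Z))$ queries. Consequently, under either promise $z(T)\le Z$ or $\delta\le Z$, and over any alphabet of size between $2$ and $n^{O(1)}$, computing the LZ77 factorization and computing its size both have quantum query complexity $\Theta(\Phi(n,Z))$.
\end{theorem}

\section{Open Problems}
\label{sec:open}

We have not determined the exact time complexity for $n/\log^Cn<\delta<n/\log n$. Can the additive $\Ot(\delta)$ term in Theorem~\ref{thm:lz} be removed there? This would require a faster replacement for Lemma~\ref{lem:tools}, as well as cheaper audits. Our lower bound also concerns only the value $z$. We leave open whether computing the values $\delta$ and $r$ of a binary string requires $\Omega(\sqrt{\delta n})$ and $\Omega(\sqrt{rn})$ queries, as asked in~\cite{GT}.

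\end{document}
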